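\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}

\def\proof{\noindent({\sl Proof\/})\ }
\def\qed{\hfill\rule{1.2ex}{1.2ex}\par\medskip}
\def\R{\mathbb{R}}
\def\V{{\cal V}}
\def\N{{\cal N}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\dist{\mathop{\rm dist}\nolimits}
\def\dv{\mathop{\rm div}\nolimits}

\title{THE MAXIMUM PRINCIPLE FOR FIELD THEORIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unified Lagrangian-Hamiltonian formalism for field theories was
designed with the optimal control of partial differential equations in
view. With several independent variables, however, its multipliers may
fail to exist, and the Hamiltonian need not be maximal along an optimal
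field.

We prove a maximum principle for systems with any number of fields and
variables, with controls in the principal part, no convexity, and merely
measurable optimal controls. The Hamiltonian is maximal among the controls
that can be joined to the optimal one across a plane interface. Apart from
growth bounds, the only hypothesis is a compactness property of the cone
of conormals, and we show that for first-order theories no weaker
condition on this cone suffices. We also prove the principle under convex
constraints on the derivatives, for arbitrary Lipschitz costs. As an
application, a class of singular multi-well Lagrangians has global weak
solutions for all Dirichlet data, although in general it has no minimizers.
\end{abstract}

\noindent AMS s.\,c.\,(2020): 49K20, 49J45, 35J60, 70S05.

\section{Introduction}

In mechanics, the formalism of Skinner and Rusk \cite{SR} treats
velocities and momenta as independent variables. When the velocities are
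replaced by controls it becomes the setting of Pontryagin's principle
\cite{PBGM}, which makes three assertions about an optimal trajectory:
\begin{enumerate}
\item It carries a nontrivial multiplier.
\item Together with this multiplier it solves the unified equation.
\item The Hamiltonian is maximal at the optimal control.
\end{enumerate}
Echeverr\'{\i}a-Enr\'{\i}quez, L\'opez, Mar\'{\i}n-Solano,
Mu\~noz-Lecanda and Rom\'an-Roy \cite{ELMMR} carried the formalism over
to field theories, and named the optimal control of PDE's as its intended
use. Their equation is the analogue of item 2. Items 1 and 3 are both
false for fields as they stand.

Substitutes are known for particular classes. Equations whose principal
part contains no control are treated in \cite{LY}. For controls in the
principal part, see the work of Lurie \cite{Lu} and Raitums \cite{Ra}, the
results for one semilinear elliptic or parabolic equation in
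\cite{LoY,Lo}, the quasilinear two-material problem in \cite{GS}, and the
linear equation with measurable coefficients in \cite{Wa}. (We know
\cite{Ra} through the account in \cite{Wa}.) For smooth unconstrained
minimizers, the restriction of item 3 to rank-one directions is due to
Graves \cite{Gr}; see also \cite{Ze}. Constraints on the derivatives, the
{\sl Dieudonn\'e-Rashevsky problems}, go back to \cite{Ce}. Wagner treated
them for convex \cite{W1} and polyconvex \cite{W2} data, asking how far
convexity can be relaxed.

This paper gives general forms of items 1 and 3. Theorem \ref{main}
produces a nontrivial multiplier, for which the Hamiltonian is maximal
along the wave cone, whenever the conormal cone of the system is {\sl
tame}. It covers ordinary differential equations, quasilinear elliptic and
parabolic systems with controls in all the terms, and semilinear
hyperbolic systems. The state need not be determined by the control.
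Theorem \ref{converse} shows that tameness is necessary. Theorem
\ref{convex} removes every convexity assumption on the cost from
Dieudonn\'e-Rashevsky problems with a convex constraint. Theorem
\ref{exist} applies the principle to the existence of solutions for
singular Lagrangians.

Several ingredients are borrowed. The splitting of a system into a linear
and an algebraic part, and the wave cone, are Tartar's \cite{Ta}. The
penalization and the use of finely distributed control variations follow
\cite{Ek,LY}. Tameness is a nonlinear relative of the finite codimension
condition of \cite{LY}, which was turned into an a priori estimate in
\cite{LLZ}. The step that gives the generality is to laminate in the {\sl
penalized} problem, where no state equation has to be solved or
homogenized. Tameness then yields both strong convergence of the
multipliers and stability of the jump conditions.

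Section 2 describes the framework. Section 3 contains the maximum
principle and its converse, Section 4 deals with convex constraints, and
Section 5 with examples. The results quoted from the literature are
stated in an appendix.

In what follows $M\subset\R^m$ is a bounded Lipschitz domain,
$\|\cdot\|$ is the $L^2$ norm, $|A|$ is the measure of a set $A$, and a
dot denotes the Euclidean product of vectors or matrices. Constants are
denoted by $C$.

\section{Geometric framework for control problems}

\subsection{Control systems, wave cone and conormal cone}

Let $\V$ be a closed subspace of $L^2(M;\R^d)$, and let $v_0\in
L^2(M;\R^d)$. The affine space $v_0+\V$ encodes the linear differential
equations and the boundary conditions. We write $\Pi$ for the orthogonal
projection onto $\V^\perp$.

Let $U$ be a complete separable metric space. The unknown is
$u=(z,c)\in\R^n\times U$, where $z$ collects the states and the
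unconstrained controls. The maps $G(x,z,c)\in\R^d$ and $L(x,z,c)\in\R$ are
measurable in $x$, continuous in $(z,c)$ and $C^1$ in $z$, and for some
$h\in L^2(M)$
\begin{equation}
|G(x,0,c)|\le h(x),\quad |G_z|\le C,\quad
|L(x,0,c)|\le h(x)^2,\quad |L_z|\le h(x)+C|z| .
\label{growth}
\end{equation}
A {\sl process} is a pair $u=(z,c)$ with $z\in L^2(M;\R^n)$ and
$c\colon M\to U$ measurable. It is {\sl admissible} if
$G(\cdot,u)\in v_0+\V$, and its cost is $J(u)=\int_ML(x,u)\,\d x$. Put
$$
\rho(u,u')=\|z-z'\|^2+|\{c\ne c'\}| .
$$
Then $\sqrt\rho$ is a complete metric on the processes, for which $J$ and
$u\mapsto G(\cdot,u)\in L^2$ are continuous. An admissible process is
{\sl optimal} if it minimizes $J$ among the admissible processes in some
$\rho$-neighbourhood.

\begin{definition}
A covector $\xi\in\R^m\setminus\{0\}$ is a {\rm symbol direction} if
there is an orthogonal projection $\Pi_\xi$ of $\R^d$ such that, after
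complexification,
\begin{equation}
\|\Pi(e^{it\xi\cdot x}g)-e^{it\xi\cdot x}\Pi_\xi g\|\to0
\quad(|t|\to\infty),\qquad\mbox{for every } g\in L^2 .
\label{symbol}
\end{equation}
We put $\Lambda_\xi=\ker\Pi_\xi$. The {\rm wave cone} $\Lambda$ is the
union of these subspaces.
\end{definition}

It suffices to check (\ref{symbol}) when $g$ is a test function times a
constant vector.

\begin{definition}
Let $\N\subset\R^d$ be a closed cone with $-\N=\N$.
\begin{enumerate}
\item The system is {\rm of type $\N$} if
$\dist(\pi,\N)\le C|G_z(x,z,c)^T\pi|$ for all $x,z,c$ and $\pi\in\R^d$.
\item $\N$ is {\rm tame} if every weakly null sequence
$\pi_k\in\V^\perp$ with $\|\dist(\pi_k,\N)\|\to0$ tends to zero in norm.
\end{enumerate}
\end{definition}

Thus $\N$ contains the conormals to all the sheets $z\mapsto G(x,z,c)$.
Tameness involves neither the cost nor the optimal process.

\subsection{First-order field theories and the unified equation}
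\label{first}

The basic case is a field $y\colon M\to\R^N$, with controls $w$ and $c$,
governed by
\begin{equation}
Dy=f(x,y,w,c),\qquad \dv a(x,y,w,c)=b(x,y,w,c).
\label{system}
\end{equation}
Here $a$ is an $S\times m$ matrix, and $S=0$ is allowed. Fix closed
spaces $Y\subset H^1(M;\R^N)$ and $Z\subset H^1(M;\R^S)$ containing
$H^1_0$. We require $y\in y_0+Y$, and test the second equation against
$Z$. So $z=(y,w)$, $G=(y,f,a,b)$, $v_0=(y_0,Dy_0,0,0)$, and
$$
\V=\{(y,Dy):y\in Y\}\times\{(Dq,q):q\in Z\}^\perp .
$$
The elements of $\V^\perp$ are the fields $\pi=(p_0,p,Dq,q)$ with $q\in
Z$ and $\int(p_0\cdot\phi+p\cdot D\phi)=0$ for $\phi\in Y$. In particular
$p_0=\dv p$.

\begin{lem}
Every $\xi\ne0$ is a symbol direction, and
\begin{equation}
\Lambda_\xi=\{(0,\eta\otimes\xi,A,\beta):\ \eta\in\R^N,\ A\xi=0,\
\beta\in\R^S\}.
\label{jump}
\end{equation}
\label{cone}
\end{lem}
\proof
The second factor of $\V$ is the complement of a space like the first, so
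it is enough to treat $\V_1=\{(y,Dy)\}$. Let $\zeta\in C_c^\infty(M)$.
Taking $y=(it)^{-1}\zeta e^{it\xi\cdot x}\eta$ shows that
$\zeta e^{it\xi\cdot x}(0,\eta\otimes\xi)$ is within $O(1/|t|)$ of
$\V_1$. If $P\xi=0$, the pairing of $\zeta e^{it\xi\cdot x}(\alpha,P)$
with $(y,Dy)$ is $\int e^{it\xi\cdot x}(\zeta\alpha-PD\zeta)\cdot y$. By
Rellich's theorem this tends to zero uniformly on the unit ball of
$\V_1$.
\qed

These are the Hadamard and Rankine-Hugoniot conditions across an
interface with normal $\xi$.

To connect with \cite{ELMMR}, take smooth data and a constant $\lambda$,
and consider the form
$$
\Theta_0=(p^\alpha_A\,\d y^A-a^\alpha_s\,\d q^s)\wedge\d^{m-1}x_\alpha
-(p\cdot f+q\cdot b-\lambda L)\,\d^mx .
$$
For $S=0$, $f=w$ and $\lambda=1$ it is the form $\Theta_0$ of that paper.
Put $\hat H=p\cdot f+Dq\cdot a+q\cdot b-\lambda L$. The unified equation
$\psi^*i(X)\d\Theta_0=0$, for $X$ along $p,q,y,w$, consists of
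(\ref{system}) and
\begin{equation}
\dv p=-\hat H_y,\qquad \hat H_w=0 .
\label{unified}
\end{equation}
Since $\pi\cdot G-\lambda L=p_0\cdot y+\hat H$, the weak form of
(\ref{unified}), with its boundary conditions, is the single pointwise
equation $(\pi\cdot G-\lambda L)_z=0$ for some $\pi\in\V^\perp$.

\section{The maximum principle}

\subsection{Statement and approximate multipliers}

\begin{teor}
Let the system be of type $\N$, with $\N$ tame, and let $\bar u$ be
optimal. Then there are $\lambda\ge0$ and $\pi\in\V^\perp$, not both
zero, such that the function
$$
H(x,u)=\pi(x)\cdot G(x,u)-\lambda L(x,u)
$$
satisfies, for almost every $x\in M$:
\begin{enumerate}
\item {\rm (Unified equation)} $H_z(x,\bar u(x))=0$.
\item {\rm (Maximum condition)} $H(x,u)\le H(x,\bar u(x))$ for every
$u\in\R^n\times U$ such that $G(x,u)-G(x,\bar u(x))\in\Lambda$.
\end{enumerate}
\label{main}
\end{teor}

The next two lemmas hold for every system, tame or not. We put
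$\eps_k=2^{-k}$.

\begin{lem}
For large $k$ there are a process $u_k$, numbers $\lambda_k\ge0$ and
$\kappa_k>0$, and $\pi_k\in\V^\perp$, such that, with
$H^k=\pi_k\cdot G-\lambda_kL$ and $\ell_k=H^k_z(\cdot,u_k)$,
$$
\rho(u_k,\bar u)\le2\eps_k,\qquad \lambda_k^2+\|\pi_k\|^2=1,\qquad
\|\ell_k\|\to0 .
$$
Moreover, writing $\Delta$ for the increment from $u_k$ to $u$, every
process $u$ satisfies
\begin{equation}
\int_M(\Delta H^k-\ell_k\cdot\Delta z)\le
\kappa_k\left((\Delta J)^2+\|\Pi\Delta G\|^2\right)+\eps_k\rho(u,u_k).
\label{master}
\end{equation}
\label{approx}
\end{lem}
\proof
Let $E(u)=\Pi(G(\cdot,u)-v_0)$, $A(u)=J(u)-J(\bar u)+\eps_k^2$, and
$\Phi=(A_+^2+\|E\|^2)^{1/2}$. Then $\Phi\ge0$ and
$\Phi(\bar u)=\eps_k^2$. Apply the Borwein-Preiss principle (A2) with
$\delta_i=2^{-i-1}\eps_k$. It gives processes $u^i$ and a minimizer $u_k$
of $\Phi+\sum_i\delta_i\rho(\cdot,u^i)$, with $\rho(\bar u,u_k)$ and
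$\rho(u^i,u_k)$ at most $2\eps_k$. Expanding the squares and using the
triangle inequality in $c$, we get
\begin{equation}
\Delta\Phi+\int\ell_k\cdot\Delta z+\eps_k\rho(u,u_k)\ge0,
\qquad \ell_k:=2\sum_i\delta_i(z_k-z^i),
\label{bp}
\end{equation}
and $\|\ell_k\|\le(2\eps_k)^{3/2}$.

For large $k$ we have $s:=\Phi(u_k)>0$, since otherwise $u_k$ would be
admissible and cheaper than $\bar u$. Put $\lambda_k=A(u_k)_+/s$,
$\pi_k=-E(u_k)/s$ and $\kappa_k=1/(2s)$. From
$\Phi-s\le(\Phi^2-s^2)/(2s)$ and $(A+B)_+^2\le A_+^2+2A_+B+B^2$ we obtain
$$
\Delta\Phi\le-\int\Delta H^k
+\kappa_k\left((\Delta J)^2+\|\Pi\Delta G\|^2\right).
$$
With (\ref{bp}) this is (\ref{master}). Finally take
$u=(z_k+t\omega,c_k)$ with $\omega\in L^2$. The right side of
(\ref{master}) is $O(t^2)$, so letting $t\to0^\pm$ gives
$\ell_k=H^k_z(\cdot,u_k)$.
\qed

\begin{lem}
For almost every $x$, all large $k$, all $u=(z,c)\in\R^n\times U$ and all
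symbol directions $\xi$, the increments from $u_k(x)$ to $u$ satisfy
\begin{equation}
\Delta H^k-\ell_k(x)\cdot\Delta z\le
2\kappa_k|\Pi_\xi\Delta G|^2+\eps_k(|\Delta z|^2+1).
\label{pointwise}
\end{equation}
\end{lem}
\proof
Let $\chi$ be the $1$-periodic characteristic function of $[0,\theta]$,
and put $\chi_t(x)=\chi(t\xi\cdot x)$. For $R\in L^2$,
$$
\|\Pi((\chi_t-\theta)R)-(\chi_t-\theta)\Pi_\xi R\|\to0\qquad(t\to\infty).
$$
Indeed, (\ref{symbol}) gives this with $\chi-\theta$ replaced by a
trigonometric polynomial of mean zero, and for a bounded periodic
remainder $s$ we have $\|s(t\xi\cdot x)R\|\to\|s\|_{L^2(0,1)}\|R\|$.
Hence
$$
\limsup_{t\to\infty}\|\Pi(\chi_tR)\|^2\le
2\theta^2\|R\|^2+2\theta\|\Pi_\xi R\|^2 .
$$

Fix $u\in\R^n\times U$ and a measurable set $A\subset M$. Apply
(\ref{master}) to the process equal to $u$ on $A\cap\{\chi_t=1\}$ and to
$u_k$ elsewhere. Its increment of $G$ is $\chi_tR$, where
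$R=1_A(G(\cdot,u)-G(\cdot,u_k))$, and its increment of $J$ tends to a
fixed multiple of $\theta$. Let $t\to\infty$, divide by $\theta$, and let
$\theta\to0$. The result is (\ref{pointwise}) integrated over $A$.

So (\ref{pointwise}) holds almost everywhere for each $k$, $u$ and $\xi$.
We use a countable dense set of points $u$ and a countable dense subset
of the projections $\Pi_\xi$, and conclude by continuity.
\qed

\subsection{Proof of Theorem \ref{main}}

{\sl Strong convergence.}
Since $\sum_k\rho(u_k,\bar u)<\infty$, for almost every $x$ we have
$z_k(x)\to\bar z(x)$, and $c_k(x)=\bar c(x)$ for large $k$. So
$G_z(\cdot,u_k)\to G_z(\cdot,\bar u)$ boundedly almost everywhere, and
$L_z(\cdot,u_k)\to L_z(\cdot,\bar u)$ in $L^2$. Pass to a subsequence
with $\lambda_k\to\lambda$ and $\pi_k\rightharpoonup\pi$. In the identity
$$
G_z(\cdot,u_k)^T(\pi_k-\pi)=
\ell_k+\lambda_kL_z(\cdot,u_k)-G_z(\cdot,u_k)^T\pi
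$$
the left side tends weakly to zero, and the right side tends strongly to
$-H_z(\cdot,\bar u)$. This proves item 1, and shows that the left side
tends strongly to zero. Therefore $\|\dist(\pi_k-\pi,\N)\|\to0$, and
tameness gives $\pi_k\to\pi$ in norm. In particular
$\lambda^2+\|\pi\|^2=1$. Along a further subsequence, $\pi_k\to\pi$ and
$\ell_k\to0$ almost everywhere.

\medskip\noindent
{\sl Transversality.}
Let $\nu\in\N\cap\Lambda_\xi^\perp$. By (\ref{symbol}), the weakly null
fields $\Pi(\cos(t\xi\cdot x)\nu)$ differ by $o(1)$ from
$\cos(t\xi\cdot x)\nu$, which takes values in $\N$. Tameness forces
$\nu=0$. Since $\ker G_z^T\subset\N$, the map $z\mapsto\Pi_\xi G(x,z,c)$
is a submersion into $\Lambda_\xi^\perp$, and so it is open.

\medskip\noindent
{\sl The maximum condition.}
Fix a point $x$ where (\ref{pointwise}) and all the above pointwise
convergences hold. Let $u=(z,c)$ satisfy
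$\Pi_\xi G(x,u)=\Pi_\xi G(x,\bar u(x))$. By openness there are
$z'_k\to z$ with
$$
\Pi_\xi G(x,z'_k,c)=\Pi_\xi G(x,u_k(x))
$$
for large $k$. At $(z'_k,c)$ the term with $\kappa_k$ in
(\ref{pointwise}) vanishes. Letting $k\to\infty$ gives
$H(x,u)\le H(x,\bar u(x))$.
\qed

\subsection{Needles of arbitrary shape}

The same multiplier also controls variations that are not layered. For
$x\in M$ and $g\in L^2(\R^m;\R^d)$, let $T_rg$ be the restriction to $M$
of $r^{-m/2}g((\cdot-x)/r)$. Suppose that there is an orthogonal
projection $\Pi_0$ of $L^2(\R^m;\R^d)$ with
\begin{equation}
\|\Pi T_rg-T_r\Pi_0g\|\to0\quad(r\to0),\qquad\mbox{for all $x$ and $g$}.
\label{tangent}
\end{equation}
This holds in Section \ref{first}, where $\ker\Pi_0$ consists of the
fields $(0,F,A,\beta)$ with ${\rm curl}\,F=0$ and $\dv A=0$. To see it,
argue as in Lemma \ref{cone} with smooth compactly supported fields.
The field $T_r(0,D\phi)$ is within $O(r)$ of $\V_1$. If $\dv P=0$, the
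pairing of $T_r(\alpha,P)$ with $(y,Dy)$ is $\int y\cdot T_r\alpha$,
which tends to zero uniformly on the unit ball.

A {\sl pattern} consists of $\omega\in L^2(\R^m;\R^n)$ and a measurable,
finitely valued map $\gamma\colon\Sigma\to U$ on a bounded set
$\Sigma\subset\R^m$. Given $x$ and $u=(z,c)$, extend $\gamma$ by $c$
outside $\Sigma$, and for any function $F$ write
$$
\delta F(x')=F(x,z+\omega(x'),\gamma(x'))-F(x,z,c),\qquad x'\in\R^m .
$$
The pattern is a {\sl needle} at $(x,u)$ if $\Pi_0\delta G=0$. For
(\ref{system}), needles are the solutions of the frozen equations around
an inclusion $\Sigma$.

\begin{prop}
In Theorem \ref{main}, assume also (\ref{tangent}), and that $G_z$ and
$L_z$ are uniformly Lipschitz in $z$. Then for almost every $x$, every
needle at $(x,\bar u(x))$ satisfies $\int_{\R^m}\delta H\le0$.
\label{needles}
\end{prop}
\proof
We first show that for almost every $x$, every pattern at $(x,u_k(x))$
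satisfies
\begin{equation}
\int_{\R^m}(\delta H^k-\ell_k(x)\cdot\omega)\le
\kappa_k\|\Pi_0\delta G\|^2+\eps_k(\|\omega\|^2+|\Sigma|).
\label{blow}
\end{equation}
Let $U_0\subset U$ be countable and dense. Take $x$ to be a Lebesgue
point of $\ell_k$, and of $G$ (in $L^2$) and $L,H^k$ (in $L^1$) evaluated
along $(z_k+\omega_0,c_k)$ and $(z_k+\omega_0,c)$, for all rational
$\omega_0$ and all $c\in U_0$. Suppose that $\omega$ has bounded support
and finitely many rational values, and that $\gamma$ has values in $U_0$.
At each point $x+rx'$ add $\omega(x')$ to $z_k$, and replace $c_k$ by
$\gamma(x')$ if $x'\in\Sigma$. For this process
$\|r^{-m/2}\Delta G-T_r\delta G\|\to0$ and $\Delta J=O(r^m)$. Dividing
(\ref{master}) by $r^m$ and letting $r\to0$ gives (\ref{blow}). It
extends to all patterns by approximation, because
\begin{equation}
|\delta G|\le C(|\omega|+1_\Sigma),\qquad
|\delta H^k-\ell_k(x)\cdot\omega|\le C(|\omega|^2+1_\Sigma).
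\label{dom}
\end{equation}
Here $C$ depends on $x$ but, along our subsequence, not on $k$.

Next, $\|g\|\le C\|\dist(g,\N)\|$ for all $g$ in the range of $\Pi_0$.
Otherwise there would be unit vectors $g_j$ in this range with
$\|\dist(g_j,\N)\|\to0$, and $\Pi T_{r_j}g_j$ would contradict tameness
for sufficiently small $r_j$. Hence $\|g\|\le C_1\|G_z^Tg\|$, with $G_z$
evaluated along any pattern.

Now let $(\omega,\gamma)$ be a needle at $(x,\bar u(x))$. Let
$\Psi_k(\omega')$ be the value of $\Pi_0\delta G$ for the pattern
$(\omega',\gamma)$ at $(x,u_k(x))$. By dominated convergence
$\Psi_k(\omega)\to0$. Apply Ekeland's principle (A1) to $\|\Psi_k\|$,
starting from $\omega$, with $\sigma=1/(2C_1)$. It yields
$\omega_k\to\omega$. If $\Psi_k(\omega_k)\ne0$, let $g$ be its
normalization. Differentiating at $\omega_k$ in the direction $-G_z^Tg$
gives $\|G_z^Tg\|\le\sigma$, which is impossible. So
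$\Psi_k(\omega_k)=0$. Insert $(\omega_k,\gamma)$ in (\ref{blow}) and pass
to the limit, using (\ref{dom}).
\qed

{\bf Remark}: For $Dy=w$ this is the quasiconvexity of $L$ along a
minimizer \cite{Me}. For one linear elliptic equation it is the condition
with polarization terms of \cite{Ra,Wa}.

\subsection{Tameness is necessary}

We call $\V$ {\sl local} if it has the following two properties.
\begin{description}
\item[(L1)] If $\pi_k\in\V^\perp$ is weakly null and
$\zeta\in C^\infty(\bar M)$, then $(1-\Pi)(\zeta\pi_k)\to0$.
\item[(L2)] If $\pi\in\V^\perp$ equals $\mu\nu$ on an open set
$O\subset M$, where $\nu\ne0$ is a constant vector and the function $\mu$
has compact support in $O$, then $\mu=0$.
\end{description}
The space of Section \ref{first} is local when $Y$ and $Z$ are stable
under multiplication by $C^\infty(\bar M)$, as they are for Dirichlet,
Neumann and mixed conditions. For (L1), the pairing of $\zeta\pi_k$ with
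$(y,Dy,a,b)\in\V$ is
$-\int(p_k\cdot(y\otimes D\zeta)+a\cdot(q_k\otimes D\zeta))$, and
Rellich's theorem applies. For (L2), $\mu$ solves a nontrivial equation
with constant coefficients, so its Fourier transform vanishes.

\begin{teor}
Let $\V$ be local. The conclusion of Theorem \ref{main} holds for all
problems of type $\N$ if, and only if, $\N$ is tame. If $\N$ is not tame,
item 1 already fails for a linear system with a strictly convex cost.
\label{converse}
\end{teor}
\proof
Suppose that $\N$ is not tame. Take weakly null unit vectors
$\pi_k\in\V^\perp$ with $\|\dist(\pi_k,\N)\|\to0$. We may assume that the
measures $|\pi_k|^2\d x$ converge weakly on $\bar M$. Let $x_0$ be in the
support of the limit. Cutting off near $x_0$, normalizing and using (L1),
we find unit fields supported in any given ball about $x_0$ that are
arbitrarily close both to $\V^\perp$ and to $\N$-valued fields.

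We can therefore choose inductively $\pi^j\in\V^\perp$ and $\N$-valued
step functions $s_j$ with $\|\pi^j\|\to1$ and $\|\pi^j-s_j\|\to0$. Each
$s_j$ is a nonzero constant on each of finitely many disjoint closed
cubes in $M\setminus\{x_0\}$, and is zero elsewhere. The cubes of $s_j$
lie in a ball about $x_0$, of radius less than $1/j$, that misses all the
earlier cubes. So every cube is at a positive distance from the others.

Put $\nu=s_j/|s_j|$ on the cubes of $s_j$, and $\nu=0$ elsewhere. Let
$P=I-\nu\otimes\nu$, and define $T\colon\V^\perp\to L^2$ by $T\pi=P\pi$.
By (L2), $T$ is injective. Also $T\pi^j=P(\pi^j-s_j)\to0$. Hence the
range of $T$ is not closed, and we choose $\ell$ in its closure but not
in the range. Let $U$ be a point, and set
$$
v_0=0,\qquad G(x,z)=P(x)z,\qquad L(x,z)=\ell(x)\cdot z+|z|^2 .
$$
This system is of type $\N$. An admissible $z$ is orthogonal to the range
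of $T$, hence to $\ell$, so $z=0$ is optimal. Item 1 reads
$T\pi=\lambda\ell$. This forces $\lambda=0$, and then $\pi=0$.
\qed

\section{Convex constraints on the derivatives}

Inequality constraints such as $|Dy|\le1$ have conormals in every
direction, and need a different argument. Let $K\subset\R^d$ be closed and
convex. A field is {\sl interior} if its values lie in a compact subset
of ${\rm int}\,K$. Assume that $v_0$ is interior. Let $L(x,v)$ be
continuous on $\bar M\times\R^d$ and locally Lipschitz in $v$, uniformly
in $x$. We minimize
$$
J(v)=\int_ML(x,v)\,\d x\quad\mbox{over the bounded $K$-valued fields
$v\in v_0+\V$}.
$$
We make two assumptions on $\V$.
\begin{description}
\item[(B)] $\V$ contains $B\phi$ for every vector-valued test function
$\phi$, where $B$ is an operator of order $l\ge1$ with constant
coefficients. We denote by $\Lambda_B$ the union of the images of its
principal symbol $B_l(\xi)$, $\xi\in\R^m$.
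\item[(S)] If $v\in v_0+\V$ has values in a compact convex set, then $v$
is a limit almost everywhere of continuous fields in $v_0+\V$ with values
in any given neighbourhood of that set.
\end{description}

The Dieudonn\'e-Rashevsky problem is the case $v=(y,Dy)$ with
$y\in y_0+H^1_0$. There $B\phi=(\phi,D\phi)$ and
$\Lambda_B=\{(0,\eta\otimes\xi)\}$. For (S), take
$\sum_i\zeta_i(\varrho_i*y)$, with a locally finite partition of unity
$\zeta_i$ and sufficiently fine mollifiers $\varrho_i$. Its $1$-jet is an
average of values of $v$, plus the uniformly small term
$(0,\sum_i(\varrho_i*y-y)\otimes D\zeta_i)$.

Let $\bar v$ be a minimizer. We write $L^\circ(x;\cdot)$ for Clarke's
directional derivative of $L(x,\cdot)$ at $\bar v(x)$. It is sublinear
and dominates the upper Dini derivative.

\begin{teor}
There is $\pi\in(L^\infty)^*$ vanishing on $\V\cap L^\infty$, whose
integrable and singular parts $\pi_a,\pi_s$ satisfy:
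\begin{enumerate}
\item $\langle\pi_s,v-\bar v\rangle\le0$ for every bounded $K$-valued
field $v$.
\item For almost every $x$ and all $v\in K$,
$\ \pi_a(x)\cdot(v-\bar v(x))\le L^\circ(x;v-\bar v(x))$.
\item For almost every $x$, the function $\pi_a(x)\cdot v-L(x,v)$ attains
its maximum over $K\cap(\bar v(x)+\Lambda_B)$ at $\bar v(x)$.
\end{enumerate}
\label{convex}
\end{teor}

For the constraint $Dy\in K_0$, with $L_y$ continuous, items 1 and 2 give
$\pi=(L_y,p)$. Then $\dv p=L_y$, which is the adjoint equation.

We begin with a relaxation inequality of a standard kind. Let $O$ be the
intersection of ${\rm int}\,K$ with an open ball. On $\bar M\times O$ put
$L_0=L$ and
$$
L_{j+1}(x,v)=\inf\{(1-\theta)L_j(x,v-\theta R)+\theta
L_j(x,v+(1-\theta)R)\},
$$
over all $\theta\in[0,1]$ and $R\in\Lambda_B$ for which both arguments
lie in $O$. These functions are bounded, upper semicontinuous, and at
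most $L$.

\begin{lem}
If $v\in v_0+\V$ has values in a compact subset of $O$, then
$J(\bar v)\le\int L_j(x,v)$ for every $j$.
\label{relax}
\end{lem}
\proof
This is clear for $j=0$. Assume it for $j$. By (S), upper semicontinuity
and Fatou's lemma, we may take $v$ continuous. Fix $\eps>0$. At a
Lebesgue point $x_0$ of $L_{j+1}(\cdot,v)$ choose $\theta$ and
$R=B_l(\xi)\eta$, with $\xi\neq0$, that attain the infimum up to $\eps$.

Let $s$ be smooth and periodic, with mean zero and values in
$[-\theta,1-\theta]$, and equal to $-\theta$ and $1-\theta$ on fractions
of the period close to $1-\theta$ and $\theta$. Let $s_l$ be a periodic
$l$-th primitive of $s$. On a small ball $Q$ about $x_0$ take a cutoff
$0\le\zeta\le1$ equal to $1$ on most of $Q$. Then
$$
\psi=B\left(t^{-l}\zeta\,s_l(t\xi\cdot x)\eta\right)
=\zeta\,s(t\xi\cdot x)R+O(1/t)
$$
belongs to $\V$. For small $Q$ and large $t$, the field $v+\psi$ has
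values in a compact subset of $O$. By upper semicontinuity of $L_j$, the
choices can be made so that
$\int_QL_j(x,v+\psi)\le\int_QL_{j+1}(x,v)+3\eps|Q|$. By Vitali's theorem,
finitely many disjoint balls of this kind cover $M$ up to measure $\eps$.
Add the corresponding fields $\psi$, use the case $j$, and let
$\eps\to0$.
\qed

\noindent({\sl Proof of Theorem \ref{convex}\/})
Let ${\cal C}\subset L^\infty\times\R$ be the convex cone generated by
$(0,1)$ and by the pairs
$$
\Big(v-\bar v,\int L^\circ(x;v-\bar v)\Big),\qquad
\big(v-\bar v,\,J(v)-J(\bar v)\big).
$$
Here $v$ is any bounded $K$-valued field, subject in the second family to
$v-\bar v\in\Lambda_B$ almost everywhere. We claim that
\begin{equation}
(\psi,t)\in{\cal C},\quad\psi\in\V\quad\Longrightarrow\quad t\ge0 .
\label{claim}
\end{equation}
Since $v_0-\bar v\in\V$, we may add a small positive multiple of the
first generator with $v=v_0$. Merging the generators of the first family
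by sublinearity, we may then assume that
$$
\psi=s_0(v_*-\bar v)+\sum_{i=1}^js_i(v_i-\bar v),\qquad
t\ge s_0\!\int\! L^\circ(x;v_*-\bar v)+\sum_{i=1}^js_i(J(v_i)-J(\bar v)),
$$
where all $s_i>0$, the field $v_*$ is interior, and the $v_i$ belong to
the second family.

For small $\eps>0$ put $\tau=1-\eps\sum_{i\ge0}s_i$,
$\theta_i=\eps s_i/\tau$, and
$$
g_0=\bar v+\eps s_0(v_*-\bar v),\qquad
g'_i=g_{i-1}+\tau(v_i-\bar v),\qquad
g_i=(1-\theta_i)g_{i-1}+\theta_ig'_i .
$$
Each of these fields is a convex combination of $\bar v,v_*,v_1,\dots,v_j$
with weight $\eps s_0$ on $v_*$. So they have values in a compact subset
of $O$, if the ball defining $O$ is large. Also
$g'_i-g_{i-1}\in\Lambda_B$ and $g'_i=v_i+O(\eps)$. Hence
$L_i(x,g_i)\le(1-\theta_i)L_{i-1}(x,g_{i-1})+\theta_iL(x,g'_i)$. Since
$g_j=\bar v+\eps\psi\in v_0+\V$, Lemma \ref{relax} gives
$$
J(\bar v)\le J(g_0)+\eps\sum_{i=1}^js_i(J(v_i)-J(\bar v))+O(\eps^2).
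$$
Subtract $J(\bar v)$, divide by $\eps$ and use Fatou's lemma. This proves
(\ref{claim}).

The cone ${\cal C}$ contains $(v_0-\bar v+g,t)$ for all small
$g\in L^\infty$ and all large $t$, so it has interior points. We separate
it from $(\V\cap L^\infty)\times(-\infty,0)$. This gives
$(\pi,\lambda)\ne0$, with $\lambda\ge0$ and $\pi=0$ on $\V\cap L^\infty$,
such that $\langle\pi,\psi\rangle\le\lambda t$ on ${\cal C}$. If
$\lambda=0$ then $\langle\pi,g\rangle\le0$ for all small $g$, so $\pi=0$.
Thus we may take $\lambda=1$.

Let $E_i$ be the sets in (A3). Applying the separation inequality to
$\bar v+1_{E_i}(v-\bar v)$ and letting $i\to\infty$ gives item 1.
Applying it to $\bar v+1_{A\setminus E_i}(v-\bar v)$ gives the
inequalities of items 2 and 3, integrated over any measurable set $A$,
for every field $v$ of the corresponding family. If either item failed on
a set of positive measure, (A4) would provide a measurable violating
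field. It is bounded on a subset of positive measure, which is a
contradiction.
\qed

\section{Examples}

\subsection{Tame systems}

\begin{prop}
Under (\ref{growth}), each of the following systems is of type $\N$ for a
tame cone $\N$.
\begin{enumerate}
\item The variational system $Dy=w$, and the ordinary differential
equation $y'=f(x,y,c)$, for any $Y$.
\item The system $\dv a(x,y,Dy,c)=b(x,y,Dy,c)$ with Dirichlet data,
provided that $a_wr\cdot r\ge A_0r\cdot r$ for all matrices $r$, where
$A_0$ is a constant tensor that is positive on matrices of rank one.
\item The system $\partial_ty=\dv a-b$ on $M=(0,T)\times M'$, with
initial and Dirichlet data, under the same condition. Here $D$ and $\dv$
are spatial.
\item The system $\partial_ty={\cal A}y+b(t,x,y,c)$ with initial data,
where ${\cal A}$ generates a strongly continuous semigroup on
$L^2(M';\R^N)$.
\end{enumerate}
In item 3 the spaces (\ref{jump}) belong to $\Lambda$ for spatial $\xi$.
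In items 1, 3 and 4, $H$ is in particular maximal over all $c\in U$ at
fixed $z=\bar z$.
\end{prop}
\proof
1. For $Dy=w$ take $\N=\{0\}$. For the ordinary equation take
$\N=\{|p_0|\le C|p|\}$. As $p_0=p'$, along a weakly null sequence $p\to0$
in norm, and then $p_0\to0$.

\smallskip\noindent
2. Here $f=w$ and $Y=Z=H^1_0$, and
$$
G_z^T(p_0,p,r,s)=(p_0+a_y^Tr+b_y^Ts,\ p+a_w^Tr+b_w^Ts).
$$
Subtracting this vector from $(p_0,p)$ moves $(p_0,p,r,s)$ into
$$
\N=\{|p_0|+|p|\le C(|r|+|s|),\quad p\cdot r\le-A_0r\cdot r+C|r||s|\}.
$$
Consider a sequence as in the definition of tameness. By Rellich's
theorem $q\to0$ in $L^2$. By Plancherel's theorem
$\int A_0Dq\cdot Dq\ge\alpha\|Dq\|^2$ for some $\alpha>0$. Therefore
\begin{equation}
\int(p_0\cdot q+p\cdot Dq)\le-\alpha\|Dq\|^2+o(1).
\label{energy}
\end{equation}
The left side is zero. So $Dq\to0$, and then $p_0,p\to0$.

\smallskip\noindent
3. Now $\V$ consists of the fields $(y,Dy,a,b)$ with
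$y\in L^2(0,T;H^1_0)$, $\partial_ty=\dv a-b$ and $y(0)=0$. Its complement
consists of the fields $(p_0,p,Dq,q)$ with
$$
q\in L^2(0,T;H^1_0),\qquad \partial_tq=\dv p-p_0,\qquad q(T)=0 .
$$
These are orthogonal to $\V$, by integration by parts. Conversely, given
$(p_0,p,r,s)\in\V^\perp$, solve $\partial_tq+\Delta q=\dv(p+r)-p_0$ with
$q(T)=0$, and subtract $(p_0,p+r-Dq,Dq,q)$. The remainder has the form
$(0,-r',r',s')$. It vanishes, because $(a-Dy,b)$ ranges over all of $L^2$
on $\V$.

We use the cone of item 2. The left side of (\ref{energy}) is now
$\frac12\|q(0)\|^2\ge0$, and the Aubin-Lions lemma replaces Rellich's
theorem, so $\N$ is tame. With the same replacement, the computations of
Lemma \ref{cone} give (\ref{jump}) for spatial $\xi$. For the time
direction they give $\Lambda_\xi=\{(0,0,A,\beta)\}$, with $A$ arbitrary.

\smallskip\noindent
4. Let $Vb(t)=\int_0^te^{(t-s){\cal A}}b(s)\,\d s$. Then $G=(y,b)$,
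$\V=\{(Vb,b)\}$ and $\V^\perp=\{(p,-V^*p)\}$, and the system is of type
$\N=\{(p,q):|p|\le C|q|\}$. Along a sequence as above,
$\|p(t)\|\le C\int_t^T\|p(s)\|\,\d s+r(t)$ with $r\to0$ in $L^2(0,T)$. By
Gronwall's lemma $p\to0$. By the Riemann-Lebesgue lemma, $V$ and $V^*$
send $e^{i\tau t}g$ to zero as $|\tau|\to\infty$. So time is a symbol
direction, with $\Lambda_\xi=\{(0,\beta)\}$.
\qed

In item 2 the maximum condition is explicit. For each $c\in U$ and
$\xi\ne0$, strong monotonicity gives a unique $\eta\in\R^N$ with
$$
a(x,\bar y,D\bar y+\eta\otimes\xi,c)\,\xi=a(x,\bar y,D\bar y,\bar c)\,\xi ,
$$
and Theorem \ref{main} says that
$\hat H(D\bar y+\eta\otimes\xi,c)\le\hat H(D\bar y,\bar c)$. Take $N=1$,
$a=A(c)Dy$, and $b,L$ independent of $Dy$, and let brackets denote
increments from $\bar c$ to $c$. The condition becomes the known one
\cite{Lu,Ra,LoY}:
$$
Dq\cdot[A]D\bar y+q[b]-\lambda[L]\le
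\frac{(Dq\cdot[A]\xi)\,(\xi\cdot[A]D\bar y)}{\xi\cdot A(c)\xi}.
$$

\subsection{Minimal surfaces (in $\R^4$)}

The restriction to the wave cone cannot be dropped. The area of the graph
of $y\colon M\subset\R^2\to\R^2$ has the Lagrangian
$L=(1+|w|^2+(\det w)^2)^{1/2}$, where $w=Dy$. It is convex in
$(w,\det w)$, so $\bar y=tx$ is a minimizer for its boundary values. The
multiplier is unique up to scale, with $\lambda=1$ and $p=tI$. For $t>1$,
$$
\hat H({\rm diag}(s,0))=ts-\sqrt{1+s^2}\to+\infty\qquad(s\to+\infty).
$$
So $\hat H$ has no maximum, although $D\bar y$ maximizes it along every
rank-one line.

In fact no larger cone works for $Dy=w$. If $R$ has rank at least two,
let $L$ be a $2\times2$ minor, with its sign chosen so that $L(R)<0$.
Then $y=0$ is optimal, $p=0$, and $\hat H(R)>\hat H(0)$.

\subsection{Singular Lagrangians with several wells}

For singular Lagrangians the existence of solutions is left open in
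\cite{ELMMR}. Without quasiconvexity the direct method does not help. We
obtain solutions by treating the well as a control.

Let $U$ be finite. Let $L_c(x,y,w)\ge0$, $c\in U$, satisfy
(\ref{growth}) and be quasiconvex in $w$, and let $\partial_wL_c$ be
Lipschitz in $w$ with constant $C$. Put $L=\min_cL_c$. Assume that the
action $\int L(x,y,Dy)$ is coercive on $y_0+H^1_0$, and that the wells
cross transversally:
\begin{equation}
|L_c-L_{c'}|+|\partial_wL_c-\partial_wL_{c'}|\ge\delta>0
\qquad(c\ne c').
\label{cross}
\end{equation}
Put $\eps_0=\min\{\delta/4,\ \delta^2/(16CNm)\}$.

\begin{teor}
For every $\eps>0$ the Euler-Lagrange equations of $L$ have a weak
solution $y\in y_0+H^1_0$ whose action is within $\eps$ of the infimum.
At almost every point of its $1$-jet, one $L_c$ lies below all the others
by at least $\eps_0$.
\label{exist}
\end{teor}
\proof
We may assume $\eps\le\eps_0$. For measurable $c\colon M\to U$ let
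$I(c)$ be the minimum of $\int L_{c(x)}(x,y,Dy)$, which is attained by
(A5). Its infimum over $c$ is the infimum of the action.

The function $I$ is lower semicontinuous for the metric $|\{c\ne c'\}|$.
Indeed, let $\sum_j|\{c_j\ne c\}|<\infty$, with minimizers
$y_j\rightharpoonup y$. On $A_i=\{c_j=c\mbox{ for all }j\ge i\}$, (A5)
gives $\liminf I(c_j)\ge\int_{A_i}L_{c(x)}(x,y,Dy)$. Now let
$i\to\infty$.

By (A1) there is $\bar c$, with $I(\bar c)\le\inf I+\eps$, that minimizes
$I(c)+\eps|\{c\ne\bar c\}|$. Let $\bar y$ attain $I(\bar c)$. Then
$(\bar y,D\bar y,\bar c)$ is optimal for the system $Dy=w$ with cost
$L_c+\eps1_{\{c\ne\bar c(x)\}}$. In Theorem \ref{main}, $\lambda=0$ would
give $\pi=0$. So we take $\lambda=1$, and obtain
$p=\partial_wL_{\bar c}$ and $\dv p=\partial_yL_{\bar c}$.

Fix $x$ and $c\ne\bar c(x)$. Let $g=L_c-L_{\bar c}$ and
$X=\partial_wL_c-\partial_wL_{\bar c}$, both evaluated on the $1$-jet of
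$\bar y$. The maximum condition gives
$$
g+\eps+X\cdot R+\tfrac12C|R|^2\ge0\qquad\mbox{whenever }
{\rm rank}\,R\le1 .
$$
Choosing the best $R$ with one nonzero entry, we get
$g+\eps\ge|X|^2/(2CNm)$. If $|g|\le\delta/2$, then (\ref{cross}) gives
$g\ge\delta^2/(8CNm)-\eps\ge\eps_0$. If $|g|>\delta/2$, then $g\ge-\eps$
gives $g>\delta/2$. So for almost every $x$ we have $L=L_{\bar c(x)}$
near the $1$-jet, and the equations for $p$ are the Euler-Lagrange
equations of $L$.
\qed

{\bf Remark}: The solutions stay away from the corners of $L$. They
therefore also solve the equations of any smooth singular Lagrangian
obtained by modifying $L$ where the two lowest wells differ by less than
$\eps_0/2$. The theorem applies to $L=\min_c|w-F_c|^2$, for any distinct
matrices $F_c$. Already for two wells with a rank-one difference and
$m\ge2$, the infimum is in general not attained \cite{BJ}, and then there
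are infinitely many solutions. The penalty $\eps|\{c\ne\bar c\}|$ is the
dissipation distance used for phase transformations in \cite{MTL}.

\section{Conclusions and outlook}

The three assertions of Pontryagin's principle extend to fields in the
following form. For a local linear structure, nontrivial solutions of the
unified equation exist along the optimal processes of all systems with a
given conormal cone exactly when that cone is tame. The maximum condition
then holds on the wave cone. For ordinary differential equations this is
no restriction on the control, which is why the wave cone is not seen in
mechanics. Under convex constraints the same maximum condition holds,
with a multiplier that may have a singular part.

Theorem \ref{main} is stated for quadratic growth and square-integrable
multipliers, and Theorem \ref{converse} refers to that setting. It does
not exclude multipliers for an individual system, or in larger spaces. We
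have not treated hyperbolic systems with controls in the principal part,
nonconvex inequality constraints on $Dy$, or the existence of solutions
for general nonconvex Lagrangians.

\section*{Appendix: results quoted from the literature}

In (A1) and (A2), $\Phi$ is a lower semicontinuous real function, bounded
below, on a complete metric space with distance ${\rm d}$.

\begin{description}
\item[(A1)] (Ekeland \cite{Ek}.) Given $u_0$ and $\sigma>0$, there is $u$
with $\Phi(u)+\sigma{\rm d}(u,u_0)\le\Phi(u_0)$ that minimizes
$\Phi+\sigma{\rm d}(\cdot,u)$.

\item[(A2)] (Borwein-Preiss, in the form of \cite[Theorem 2.5.2]{BZ}.)
Let $\rho={\rm d}^2$, let $\delta_i>0$ for $i\ge0$, and let
$\Phi(u_0)\le\inf\Phi+\eps$. Then there are $u$ and $u^i$ with
$\rho(u_0,u)\le\eps/\delta_0$ and $\rho(u^i,u)\le2^{-i}\eps/\delta_0$,
such that $u$ minimizes $\Phi+\sum_i\delta_i\rho(\cdot,u^i)$.

\item[(A3)] (Yosida-Hewitt \cite{YH}.) Every $\pi\in L^\infty(M)^*$ is a
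sum $\pi_a+\pi_s$ with $\pi_a\in L^1$, where for some sets $E_i$ with
$|E_i|\to0$ one has
$\langle\pi_s,g\rangle=\langle\pi_s,1_{E_i}g\rangle$ for all $g$ and $i$.

\item[(A4)] (Measurable projection and selection \cite[Chapter III]{CV}.)
A subset of $M\times\R^d$ that is measurable for the product of the
Lebesgue and Borel $\sigma$-algebras has a measurable projection on $M$,
and a measurable selection over that projection.

\item[(A5)] (Acerbi-Fusco \cite{AF}.) Let $F(x,y,w)$ be a Carath\'eodory
function with $0\le F\le k(x)+C(|y|^2+|w|^2)$, where $k\in L^1$. Suppose
it is quasiconvex, that is, $\int(F(x,y,w+D\phi)-F(x,y,w))\ge0$ for fixed
$x,y,w$ and all test functions $\phi$. Then $\int F(x,y,Dy)$ is
sequentially weakly lower semicontinuous on $H^1$.
\end{description}

\end{document}
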